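# Finite loop spaces are manifolds: a proof using a generic circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that every connected quasi-finite loop space is homotopy equivalent to a closed parallelizable smooth manifold. We divide by a generic circle, show that the quotient is a finite complex, and apply Wall's π–π theorem. From the theory of $p$-compact groups we use only the basic theorem on maximal tori and Weyl groups. No surgery obstruction group appears.

## 1. Introduction

Spaces have the homotopy type of CW complexes. A space is *quasi-finite* if its total integral homology is finitely generated.

**Theorem A.** *Every connected quasi-finite loop space $X\simeq\Omega B$ is homotopy equivalent to a closed parallelizable smooth manifold.*

### Previous work

Browder, Pedersen [Pe] and Cappell–Weinberger [CW] obtained manifold structures on various classes of finite $H$-spaces. Notbohm [No] proved that quasi-finite loop spaces are finite. Theorem A with "stably parallelizable" is the main theorem of Kitchloo–Notbohm [KN]. The form above is due to Bauer, Kitchloo, Notbohm and Pedersen [BKNP]. See [BP] for a local version and [Gr] for a survey.

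These proofs, the only ones I know, follow Pedersen's plan. One constructs a fibration $S^1\to X\to Y$ with a finitely dominated base, together with extra structure that controls the surgery obstruction. Producing that structure requires special subgroups of $p$-compact groups. In [KN] the circle must lie in a suitable $S^3$. This uses the theory of centers and centralizers, the splitting into simple factors, and a classification of the simple $2$-compact groups of rank two. All rational products of $3$-spheres are treated separately, by another classification theorem and a theorem on rigidity of the genus.

### What is new

We prove that the base can be taken to be *finite*, so that no extra structure is needed.

**Theorem B.** *Let $X$ be as in Theorem A, with $\pi_1X$ finite. Suppose that $X$ is not homotopy equivalent to $S^3$ or to $SO(3)^r$, $r\ge0$. Then $X$ is homotopy equivalent to the total space of a principal circle bundle over a finite oriented Poincaré complex $Y$ of dimension at least $5$, such that*

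1. *$\pi_1X\to\pi_1Y$ is an isomorphism;*
2. *$\chi(Y)=0$;*
3. *the fundamental class of $Y$ is stably spherical.*

There are three simplifications.

- The circle is chosen by the $p$-adic inverse function theorem and weak approximation. No nonabelian subgroup, splitting theorem or classification is used.
- The exceptional spaces are recognized by an elementary degree argument.
- One determinant calculation shows that $Y$ is finite. It replaces the analysis of the surgery obstruction, and it also reproves Notbohm's theorem.

No result of [KN], [BKNP], [Pe], [No] or [Ba] is assumed, but several ideas are borrowed. Smoothing through a circle fibration is Pedersen's idea, and the gluing in §4 is Zabrodsky mixing. Computing finiteness obstructions from local torsions is a classical method, used by Swan, Wall and Mislin among others. Section 6 is an equivariant form of the argument of Browder–Spanier [BS], in the spirit of Klein [Kl], Bauer [Ba] and Rognes [Ro].

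### Results quoted

Besides standard algebra and homotopy theory, such as localization [BK], Sullivan models and the Eilenberg–Moore theorem, we use the following.

**(Q1)** A quasi-finite nilpotent space is finitely dominated [Mis]. A finitely dominated space is finite up to homotopy if its Wall obstruction vanishes [W1].

**(Q2)** A connected quasi-finite $H$-space has $\pi_2=0$ and satisfies Poincaré duality [Br]. If its fundamental group is finite, this also applies to its universal cover, so it is an oriented Poincaré complex. In a fibration of connected finite complexes whose total space is a Poincaré complex, the fibre and base are Poincaré complexes, and dimensions add [Go].

**(Q3)** [DW, §§8–9] Let $B_p$ be the $p$-completion of $B$, and let $r$ be the number of polynomial generators of $H^*(B;\mathbb Q)$. There is a map
$$K(L,2)\to B_p,\qquad L\cong\mathbb Z_p^r,$$
whose homotopy fibre $F$ has finite mod $p$ homology. The self-equivalences over $B_p$ induce a finite group $W\subset GL(L)$ of order $\chi(F)$. The map identifies $H^*(B;\mathbb Q)\otimes\mathbb Q_p$ with the ring of $W$-invariant polynomials on $L\otimes\mathbb Q$.

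**(Q4)** The π–π theorem [W2, Theorem 3.3, in its homotopy version]. Let $(D,S)$ be a finite Poincaré pair of dimension at least $6$, with $D,S$ connected and $\pi_1S\to\pi_1D$ an isomorphism. Every degree one normal map from a compact smooth manifold with boundary to $(D,S)$ is normally bordant to a homotopy equivalence of pairs.

## 2. Theorem B implies Theorem A

Write $\pi_1X=\mathbb Z^j\oplus\pi$ with $\pi$ finite, and let $B'$ be the fibre of the corresponding map $B\to K(\mathbb Z^j,2)$. Multiplying $\Omega B'\to X$ by $j$ loops gives an equivalence $\Omega B'\times(S^1)^j\simeq X$. We may therefore assume that $\pi_1X$ is finite. Lie groups are parallelizable, so we may assume that Theorem B applies.

Thus $X\simeq S(\xi)$ for a complex line bundle $\xi$ over $Y$. Put $n=\dim Y+1$. The disk and circle bundles form a finite Poincaré pair $(D(\xi),S(\xi))$ of dimension $n+1$, which satisfies the π–π condition.

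Choose a real bundle $\nu$ with $\xi\oplus\nu$ trivial of large rank $N$. The Thom space of $\nu$ over $D(\xi)$, modulo that over $S(\xi)$, is $\Sigma^NY_+$. Its top class is spherical, so transversality gives a degree one normal map to the pair. By (Q4), there is a compact smooth manifold $V$ with
$$(V,\partial V)\simeq(D(\xi),S(\xi))$$
and with $TV$ stably isomorphic to the pullback of $\xi$. In particular $\partial V\simeq X$.

Since $\chi(V)=0$, the outward normal field extends to a nowhere zero vector field on $V$. Hence $TV=\mathbb R\oplus\eta$, where $\eta$ has rank $n$ and restricts to $T\partial V$. The cohomology of $V\simeq Y$ vanishes in degrees $\ge n$ for all local coefficients, so stably isomorphic bundles of rank $n$ over $V$ are isomorphic. Therefore $\eta\cong\xi\oplus\mathbb R^{n-2}$. As $\xi$ is trivial over $S(\xi)$, the manifold $\partial V$ is parallelizable. ∎

## 3. Circles at one prime

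From now on $\pi=\pi_1X$ is finite, with $p$-primary part $\pi_p$. By Hopf's theorem and the Cartan–Serre theorem,
$$H^*(B;\mathbb Q)=\mathbb Q[y_1,\dots,y_r],\qquad H^*(X;\mathbb Q)=\Lambda(x_1,\dots,x_r).$$
Here $|y_i|=2m_i$ with $2\le m=m_1\le\dots\le m_r$. The class $x_i$ is the cohomology suspension of $y_i$, and we choose the $x_i$ dual to classes $\alpha_i\in\pi_{2m_i-1}X$. The formal dimension of $X$ is $n=\sum(2m_i-1)$.

Fix $p$ and use the notation of (Q3). The $y_i$ restrict to algebraically independent homogeneous polynomials $f_i$ on $L$, of degrees $m_i$. They generate the invariants, so $|W|=\prod m_i$.

The map $L\to\pi_2B_p=\pi_p$ is $W$-invariant. It is also onto. Indeed, its cokernel is the finite $p$-group $\pi_1F$. Since $F$ is a simple space, $F$ and its universal cover have the same cohomology $H^*(-;\mathbb Z_p)\otimes\mathbb Q$. Hence $\chi(F)=|\pi_1F|\,\chi(F)$, and $\chi(F)\neq0$.

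Suppose that $v_1,\dots,v_j$ are part of a basis of $L$. Let $F(v_1,\dots,v_j)$ be the homotopy fibre of the resulting map $(\mathbb CP^\infty)^j\to B_p$. It fibres over the simply connected space $F$, with a fibre that has the mod $p$ homology of $(S^1)^{r-j}$. It therefore has finite mod $p$ homology, with Euler characteristic
$$\chi\bigl(F(v_1,\dots,v_j)\bigr)=\begin{cases}0,&j<r,\\ \prod m_i,&j=r.\end{cases}\tag{1}$$

Call $v\in L$ *admissible* if $v\notin pL$ and $v$ maps to zero in $\pi_p$. The admissible vectors form an open subset of $L$.

**Lemma 1.** *If $r\le1$, or if some prime has no admissible vector, then $X\simeq S^3$ or $X\simeq SO(3)^r$.*

*Proof.* If $r=0$, then $X$ is contractible by Poincaré duality. Let $r\geq 1$.

If $p$ has no admissible vector, then $(w-1)L\subset\ker(L\to\pi_p)\subset pL$ for all $w\in W$. If $r=1$, then $(w-1)L\subset pL$ holds automatically for $p=2$. In either case, $W$ acts trivially on $L/pL$ for some $p$.

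By Minkowski's lemma, an element of finite order that is congruent to $1$ modulo $p$ is trivial if $p$ is odd, and has square $1$ if $p=2$. Thus $W$ is diagonalizable over $\mathbb Q_p$ with entries $\pm1$. Since $|W|=\prod m_i\ge2^r$, we obtain $p=2$, all $m_i=2$, and $-1\in W$. In particular $\pi_p$ is a quotient of $L/2L$.

At an odd prime $q$, the Weyl group also has order $2^r$ and has no linear invariants. The sum of its elements therefore acts as zero on the lattice, and it acts as $2^r$ on the quotient $\pi_q$. So $\pi_q=0$. We conclude that $n=3r$, and that either $\pi=(\mathbb Z/2)^r$, or $r=1$ and $\pi=0$.

The universal cover $\tilde X$ is $2$-connected by (Q2). Multiply $r$ maps $S^3\to\tilde X$ that represent a basis of $H_3(\tilde X)$ modulo torsion. The resulting map $(S^3)^r\to\tilde X$ is onto in integral cohomology, so it has degree $\pm1$. By duality it is also injective in cohomology, and hence is an equivalence. This settles the case $\pi=0$.

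Suppose that $\pi=(\mathbb Z/2)^r$. Each element of a basis is represented by a map $\mathbb RP^2\to X$, which extends to $\mathbb RP^3$ because $\pi_2X=0$. Multiplying these maps gives $h:(\mathbb RP^3)^r\to X$, which is an isomorphism on $\pi_1$. The mod $2$ cohomology of the source is generated in degree one, so $h^*$ is onto mod $2$ and $h$ has odd degree. Passing to universal covers, we see that the matrix of $h$ on $\pi_3\cong\mathbb Z^r$ has odd determinant.

Changing the $i$th map on the top cell of $\mathbb RP^3$ by $a\in\pi_3X$ adds $2a$ to the $i$th column. Since $SL_r(\mathbb Z)\to GL_r(\mathbb F_2)$ is onto, we can make the determinant $1$. Then $h$ is an equivalence on universal covers, and hence an equivalence. ∎

For the rest of the paper, assume that $r\ge2$, so that $n\ge6$, and that every prime has an admissible vector.

## 4. The quotient by a generic circle

Put
$$S=\prod_{i}S^{2m_i-1},\qquad Y_0=\mathbb CP^{m-1}\times\prod_{i>1}S^{2m_i-1}.$$
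The product $\alpha:S\to X$ of the $\alpha_i$ is a rational equivalence, and it pulls the primitive classes $x_i$ back to the sphere classes. Choose a finite nonempty set $P$ of primes such that, after inverting $P$, the map $\alpha$ is an equivalence and the fundamental class of $Y_0$ is stably spherical. The latter is possible because the stable Hurewicz map is a rational isomorphism. All primes dividing $|\pi|$ lie in $P$.

**Proposition 2.** *There is a fibration $X\to Y\to\mathbb CP^\infty$ such that:*

- *$Y$ is nilpotent and finitely dominated, and $\pi_1X\to\pi_1Y$ is an isomorphism;*
- *$Y[1/P]\simeq Y_0[1/P]$;*
- *for each $p\in P$ there are an admissible vector $v_p$ and a mod $p$ homology equivalence $Y\to F(v_p)$ over $\mathbb CP^\infty$.*

*Proof.* **Choosing the circle.** For each $p\in P$, the Jacobian of $f=(f_1,\dots,f_r)$ is a nonzero polynomial, so it is nonzero at some admissible vector. By the inverse function theorem, the image under $f$ of the admissible vectors contains a nonempty open subset of $\mathbb Q_p^r$. Now $\mathbb Q^r$ is dense in $\prod_{p\in P}\mathbb Q_p^r$. We can therefore choose admissible vectors $v_p$ and a single $c\in\mathbb Q^r$ with
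$$f(v_p)=c\quad\text{for all }p\in P,\qquad c_1\ne0 .$$

After an invertible integral change of the $\alpha_i$ of lowest degree, we may also assume that $c_i=0$ whenever $i>1$ and $m_i=m$. The new $\alpha$ is still an equivalence away from $P$, because the new $x_i$ are still exterior generators of $H^*(X;\mathbb Z[1/P])$.

Let $s$ generate $H^2(\mathbb CP^\infty)$. The $y_i$ identify $B_{\mathbb Q}$ with $\prod K(\mathbb Q,2m_i)$ and $(B_p)_{\mathbb Q}$ with $\prod K(\mathbb Q_p,2m_i)$. So the maps $\mathbb CP^\infty\to B_p$ defined by the $v_p$ are compatible with the map to $B_{\mathbb Q}$ defined by the classes $c_is^{m_i}$. The arithmetic square gives a map $\mathbb CP^\infty_{(P)}\to B_{(P)}$ of localizations at $P$. Let $Y_P$ be its homotopy fibre.

**Gluing.** The fibration $X_{(P)}\to Y_P\to\mathbb CP^\infty_{(P)}$ has Sullivan model $\mathbb Q[s]\otimes\Lambda(x_1,\dots,x_r)$, with $dx_i=c_is^{m_i}$. Put
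$$x_1'=c_1^{-1}x_1,\qquad x_i'=c_1^{-1}\bigl(x_i-c_is^{m_i-m}x_1'\bigr)\quad(i>1).\tag{2}$$
Then $dx_1'=s^m$, and $dx_i'=0$ for $i>1$. This is the model of the Hopf fibration $S\to Y_0\to\mathbb CP^\infty$. We obtain an equivalence $(Y_P)_{\mathbb Q}\simeq(Y_0)_{\mathbb Q}$ over $K(\mathbb Q,2)$. Identify $S[1/P]$ with $X[1/P]$ by $\alpha$. On fibres, the equivalence is then the self-map $\psi$ of $X_{\mathbb Q}$ that multiplies every $x_i$ by $c_1^{-1}$.

Define $Y$ as the homotopy pullback of
$$Y_P\longrightarrow(Y_0)_{\mathbb Q}\longleftarrow Y_0[1/P].$$
It is nilpotent, with localizations $Y_P$ and $Y_0[1/P]$. It maps to $\mathbb CP^\infty$, and the fibre is obtained by gluing $X_{(P)}$ to $X[1/P]$ along $\psi$.

This fibre is $X$. To see this, note that the $k$th power map of $X$ multiplies homotopy groups by $k$. It thus multiplies each $x_i$ by $k$, and it is an equivalence wherever $k$ is invertible. Write $c_1^{-1}$ as a unit of $\mathbb Z_{(P)}$ times a unit of $\mathbb Z[1/P]$. Correspondingly, $\psi$ is a composite of rationalized self-equivalences of $X_{(P)}$ and of $X[1/P]$. These do not change the pullback.

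The mod $p$ equivalences $Y\to F(v_p)$ come from the construction. The boundary map $\pi_2\mathbb CP^\infty\to\pi$ is zero because the $v_p$ are admissible, so $\pi_1Y=\pi$. Finally, $Y$ has finite type, and its homology vanishes in high degrees both away from $P$ and modulo each $p\in P$. So $Y$ is quasi-finite, and (Q1) applies. ∎

In particular $\chi(Y)=\chi(Y_0)=0$.

## 5. The quotient is finite

**Proposition 3.** *$Y$ is homotopy equivalent to a finite complex.*

At each $p\in P$, a second circle in the maximal torus trivializes the determinant of the cochain complex of $Y$. We compare these trivializations with a single rational one.

### 5.1. Determinants

Let $V=V^{\rm ev}\oplus V^{\rm odd}$ be a finitely generated projective module over a commutative ring, with summands of equal rank. Put
$$\Delta(V)=\operatorname{Hom}(\det V^{\rm ev},\det V^{\rm odd}).$$
Block sum identifies $\Delta(V\oplus V')$ with $\Delta(V)\otimes\Delta(V')$.

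Suppose that an odd differential $\delta$ makes $V$ contractible. Write $V=U\oplus\delta U$, where $U$ is a graded complement of $\ker\delta$. Exchanging $u$ and $\delta u$ gives an isomorphism $V^{\rm ev}\to V^{\rm odd}$. Its determinant, the *torsion* $\tau(\delta)$, generates $\Delta(V)$. It does not depend on $U$, since two choices differ by a unipotent automorphism. Torsion is multiplicative over filtrations with contractible projective quotients, since such filtrations split.

Over a field, any complex is the sum of its cohomology and a contractible complex. The torsion of the second summand gives an identification
$$\Delta(V)=\Delta(H(V)),$$
which is again independent of the splitting. If $V$ is acyclic, its torsion corresponds to $1$.

A homotopy equivalence $V\to V'$ of finite projective complexes becomes an isomorphism after adding contractible summands. Indeed, $V\to V'\oplus\operatorname{Cone}(\mathrm{id}_V)$ is a split injection with contractible cokernel. This has two consequences.

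**(a)** For complexes over $\mathbb Z_p\pi$ or one of its direct factors, a homotopy equivalence preserves the lattice $\Delta(V)\subset\Delta(H(V\otimes\mathbb Q))$.

**(b)** Let $k$ be a field, and let $N$ be a finitely generated free differential graded $k[t]$-module, where $|t|=2$. Write $N_0$ and $N_1$ for its specializations at $t=0$ and $t=1$, and suppose that $N_1$ is acyclic. A homogeneous basis of $N$ identifies $\Delta(N_1)$ with $\Delta(N_0)$. The identification is independent of the basis, because units of $k[t]$ are constant. So the torsion of $N_1$ defines an element
$$\beta(N)\in\Delta(H(N_0)).$$
*This element is invariant under quasi-isomorphisms.* Indeed, quasi-isomorphisms of such modules are homotopy equivalences, and $\beta$ is multiplicative on sums. It therefore suffices to check that $\beta(N)=1$ for contractible $N$. In that case the torsion of $N$ over $k[t]$ specializes to the torsions of both $N_0$ and $N_1$.

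### 5.2. The obstruction

Choose a finite projective $\mathbb Z\pi$-complex equivalent to $C_*(\tilde Y)$, and let $C$ be its dual. The ring $\mathbb Z\pi$ is commutative and noetherian of dimension one, so its finitely generated projective modules are determined by rank and determinant (Serre). Since $\chi(Y)=0$, Wall's obstruction vanishes if $\Delta(C)$ is free.

As $Y$ is nilpotent, $\pi$ acts nilpotently on $H_*(\tilde Y)$. Hence $C$ is acyclic at every nontrivial character of $\pi$ in characteristic zero. Similarly, write
$$\mathbb Z_p\pi=A\times A',\qquad A=\mathbb Z_p[\pi_p].$$
The prime-to-$p$ part of $\pi$ acts trivially on $H_*(\tilde Y;\mathbb Z_p)$, so $C\otimes A'$ is contractible. Thus $1$ generates $\Delta(C\otimes A')$, and only the factor $A$ needs attention.

### 5.3. The second circle

Fix $p\in P$ and put $v=v_p$. Choose $w$ so that $v,w$ are part of a basis of $L$. Up to homotopy, $Y'=F(v)$ is a principal circle bundle over $Z=F(v,w)$. Let $g\in\pi_1Y'=\pi_p$ be the class of the fibre.

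Over each cell of $Z$ there are two cells of $Y'$: a lift $e$, and the cell $\iota e$ swept out by rotating it. The cellular chains of the universal cover of $Y'$ are thus free, on the cells of $Z$, over $\mathbb Z[\pi_p][\iota]/(\iota^2)$, and
$$d\iota+\iota d=g-1 .$$

Complete this complex at $p$. Since $Y\to Y'$ is a mod $p$ equivalence and $\pi_p$ is a $p$-group, the result is quasi-isomorphic to $C_*(\tilde Y)\otimes_{\mathbb Z\pi}A$. In particular its homology is finitely generated. The ring $A$ is local and noetherian, so the complex has a minimal free resolution of finite type over the differential graded algebra $A[\iota]/(\iota^2)$. Reducing modulo $\iota$ and the maximal ideal of $A$ shows that there are exactly $\dim H_j(Z;\mathbb F_p)$ generators in degree $j$. The resolution is therefore finite.

Let $M$ be its $A$-dual. Then $M\simeq C\otimes A$, and $M$ carries the transposed operator $\iota$, of degree $-1$. Filtering by the generators gives a filtration of $M$ preserved by $d$ and $\iota$. A generator of degree $j$ contributes a quotient with basis $u,\iota u$, on which
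$$|\iota u|=j,\qquad du=0,\qquad d(\iota u)=(g-1)u .\tag{3}$$
In particular $(M,\iota)$ is contractible. By (a), *$\tau(\iota)$ generates the lattice $\Delta(C\otimes A)$.*

We evaluate this generator at each character $\rho:\pi_p\to k^\times$, where $k=\overline{\mathbb Q}_p$. Write $\tau_\rho\in\Delta(H(M_\rho))$ for its value.

If $\rho(g)\ne1$, every quotient (3) is $d$-acyclic, and on it $\tau(d)=(\rho(g)-1)^{(-1)^j}\tau(\iota)$. Multiplying over the quotients gives
$$\tau_\rho=(\rho(g)-1)^{-\chi(Z)}.\tag{4}$$

If $\rho(g)=1$, then $d+t\iota$ is a differential on $M_\rho[t]$, and $d+\iota$ equals $\iota$ on every quotient (3). Hence
$$\tau_\rho=\beta\bigl(M_\rho[t],\,d+t\iota\bigr).\tag{5}$$

### 5.4. The case $r\ge3$

Identify
$$H^*(Y;\mathbb Z[1/P])=H^*(Y_0;\mathbb Z[1/P])=\mathbb Z[1/P][s]/(s^m)\otimes\Lambda(z_2,\dots,z_r),$$
where the $z_i$ are the sphere classes. The odd differential $\partial/\partial z_2$ makes this module contractible. Let $\theta_0$ be its torsion.

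After extending scalars to $k$, the element $\theta_0$ is invariant under all graded algebra automorphisms. To see this, filter by powers of the augmentation ideal. On the associated graded algebra, an automorphism acts by a scalar on $s$ and by a matrix $b$ on the $z_i$. Its determinants on the even and odd parts agree, because $\Lambda^{\rm ev}b$ and $\Lambda^{\rm odd}b$ have the same size and the same determinant $(\det b)^{2^{r-3}}$.

Let $\theta\in\Delta(C)\otimes\mathbb Q$ be the element that equals $\theta_0$ at the trivial character and $1$ at all other characters. We claim that $\theta$ generates $\Delta(C)$. It suffices to check this over each $\mathbb Z_p\pi$, and it holds over $A'$ by §5.2. For $p\notin P$ we have $A=\mathbb Z_p$ and $C\otimes A\simeq H^*(Y_0;\mathbb Z_p)$, so it holds over $A$ too. For $p\in P$ we show that $\theta=\tau(\iota)$ over $A$, one character at a time.

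**Nontrivial characters.** By (1), $\chi(Z)=0$. So if $\rho(g)\neq1$, then (4) gives $\tau_\rho=1$. If $\rho(g)=1$ and $\rho\ne1$, then $M_\rho$ is acyclic. Hence so is $M_\rho[t]$, and (5) gives $\tau_\rho=1$.

**The trivial character.** Here $(M_\rho[t],d+t\iota)$ is the usual complex for the Borel cohomology of the circle action on $Y'$ (see [GKM]). It models $C^*(Z;\mathbb Z_p)\otimes_{\mathbb Z_p}k$ as a $k[t]$-module, and setting $t=0$ corresponds to passing to $Y'$.

Since $Z$ is the fibre of $(\mathbb CP^\infty)^2\to B_p$, the Eilenberg–Moore theorem gives a second model,
$$k[s,t]\otimes\Lambda(x_1,\dots,x_r),\qquad dx_i=f_i(sv+tw).$$
After the substitution (2), we have $dx_i'=h_i(s,t)$, where $h_1(s,0)=s^m$ and $h_i(s,0)=0$ for $i>1$. The polynomial $h_1$ is monic in $s$, so this model is quasi-isomorphic to its quotient
$$K=k[s,t]/(h_1)\otimes\Lambda(x_2',\dots,x_r').$$
This quotient is free over $k[t]$ on the monomials $s^jx_I'$ with $j<m$. By (b) and (5), $K_1$ is acyclic and $\tau_\rho=\beta(K)$.

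The specialization $K_0$ has zero differential and is identified with $H^*(Y;k)$ as a graded algebra. The specialization $K_1$ is the Koszul complex of $(h_2,\dots,h_r)$ over the finite-dimensional algebra $k[s]/(h_1(s,1))$. As it is acyclic, these elements generate the unit ideal.

Over an artinian ring, a unimodular row of length at least two can be reduced to $(1,0,\dots,0)$ by elementary operations. Each such operation acts unipotently on the Koszul complex, so it does not change the torsion. Therefore $\beta(K)=\tau(\partial/\partial x_2')$. This equals $\theta_0$, by the invariance of $\theta_0$ under automorphisms.

The claim follows, so $\Delta(C)$ is free.

### 5.5. The case $r=2$

Now $v,w$ is a basis of $L$, so $Z$ is simply connected and $g$ generates $\pi_p$. Thus $\pi$ is cyclic, generated by the element $\gamma$ whose $p$-components are these elements $g$. By (1), $\chi(Z)=m_1m_2$ for every $p\in P$. We may assume $\pi\ne0$.

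Let $R$ be the quotient of $\mathbb Z\pi$ by the sum of the group elements. Then $(\gamma-1)^{-m_1m_2}$ generates $\Delta(C)\otimes R$. Indeed, over the image of $A$ this is (4), and over $A'$ the element $\gamma-1$ is a unit.

Finally, an invertible $\mathbb Z\pi$-module that becomes free over $R$ is free; this observation goes back to Swan [Sw]. The ring $\mathbb Z\pi$ is the pullback of $R\to\mathbb Z/|\pi|\leftarrow\mathbb Z$. So such a module is obtained by patching $R$ and $\mathbb Z$ along a unit $j$ of $\mathbb Z/|\pi|$, and it is free if $j$ lifts to a unit of $R$ [Mil, §§2–3]. The cyclotomic unit $1+\gamma+\dots+\gamma^{j-1}$ is such a lift.

This proves Proposition 3. ∎

## 6. The fundamental class is stably spherical

Take $Y$ to be a finite complex, and replace $X$ by the principal circle bundle classified by $Y\to\mathbb CP^\infty$. Then $X$ is a finite free $S^1$-complex. By (Q2), $Y$ is a Poincaré complex of dimension $n-1\geq5$. It is oriented because $X$ is oriented and $\pi_1X\cong\pi_1Y$.

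**Proposition 4.** *The stable Hurewicz map $\pi_{n-1}^s(Y_+)\to H_{n-1}(Y)=\mathbb Z$ is onto.*

*Proof.* We show that the image is not contained in $p\mathbb Z$ for any prime $p$. For $p\notin P$ this follows from the choice of $P$.

Let $p\in P$, and let $G$ be a topological group with $BG\simeq B_p$. We work with $p$-complete spectra and write $D$ for the Spanier–Whitehead dual. An action of a group means a local system of spectra on its classifying space.

The Pontryagin ring $H_*(G;\mathbb F_p)$ is a finite-dimensional connected Hopf algebra. Its dual is therefore a free module of rank one over it, generated by the top cohomology class [LS]. That class is the bottom homology class of $D(G_+)$, so it is represented by a map $S^{-n}\to D(G_+)$. The equivariant extension
$$G_+\wedge S^{-n}\longrightarrow D(G_+)$$
is an isomorphism in mod $p$ homology, and hence an equivalence.

Restrict the action along the map $BS^1\to BG$ defined by $v_p$. By Proposition 2, there is an $S^1$-equivariant mod $p$ equivalence $X\to G$. We obtain an equivalence of spectra with $S^1$-action
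$$\Sigma^\infty X_+\simeq\Sigma^nD(X_+).$$

Now take homotopy fixed points. The right side becomes $\Sigma^nD(Y_+)$. The left side becomes $\Sigma\Sigma^\infty Y_+$. This is because the norm map $\Sigma E_{hS^1}\to E^{hS^1}$ is an equivalence for a free cell, and hence for any finite free $S^1$-spectrum $E$ (see [Kl]). Thus
$$\Sigma^\infty Y_+\simeq\Sigma^{n-1}D(Y_+).$$
The sphere spectrum is a retract of $D(Y_+)$. So there is a $p$-complete stable map $S^{n-1}\to Y_+$ that is nonzero in mod $p$ homology. Such maps form the group $\pi^s_{n-1}(Y_+)\otimes\mathbb Z_p$, and the assertion follows. ∎

Lemma 1 and Propositions 2–4 prove Theorem B. By §2, Theorem A follows.
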